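# The tropical correspondence for descendants of $\mathbb P^1$, without degeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalieri, Johnson, Markwig and Ranganathan proved that the stationary descendant invariants of $\mathbb P^1$ relative to $0$ and $\infty$ are weighted counts of tropical covers. Their proof rests on the degeneration formula. We give a short proof, in all genera, that does not use this formula. A torus-fixed map is unramified over $\mathbb C^*$, so it can be cut in two along an open set. This factors the matrix of equivariant invariants into unknown square matrices, which then cancel.

## 1. Introduction

### The theorem

We work over $\mathbb C$. Let $\mu,\nu$ be partitions of $d\ge 0$, and let $\mathbf k=(k_1,\dots,k_n)$ be a list of nonnegative integers.

Let $M_{g,n}(\mu,\nu)$ be the stack of $n$-pointed stable maps to $\mathbb P^1$ relative to $0$ and $\infty$, with profiles $\mu$ and $\nu$. The source $C$ may be disconnected (or empty), $g=1-\chi(\mathcal O_C)$, and the relative points of $C$ are unlabelled. The virtual dimension is $r+n$, where $r=2g-2+\ell(\mu)+\ell(\nu)$. Put
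$$
G(\mathbf k)_{\mu\nu}=\sum_g\int_{[M_{g,n}(\mu,\nu)]^{\rm vir}}\prod_{i=1}^n\psi_i^{k_i}\,\mathrm{ev}_i^*(pt).
$$
Only the genus with $r=\sum k_i$ contributes. Restricting to connected sources defines
$$
G^\circ(\mathbf k)_{\mu\nu}=\langle\mu|\tau_{k_1}(pt)\cdots\tau_{k_n}(pt)|\nu\rangle^{\mathbb P^1,d}_{g,n}.
$$

Fix real numbers $p_1<\dots<p_n$. A *tropical cover* of type $(\mu,\mathbf k,\nu)$ is a graph $\Gamma\to\mathbb R$ with vertices $v_1,\dots,v_n$, where $v_i$ lies over $p_i$, such that:

- Each edge $e$ maps homeomorphically to an interval and has a positive integer weight $\omega(e)$.
- The edges going to $-\infty$ have weights $\mu$, and those going to $+\infty$ have weights $\nu$.
- The weights on the left and right of $v_i$ form partitions $\mu^i,\nu^i$ of the same integer. Moreover $\ell(\mu^i)+\ell(\nu^i)=k_i+2-2g_i$ for an integer $g_i\ge0$, the genus of $v_i$.

Summing the valence conditions shows that the genus of $\Gamma$ also satisfies $r=\sum k_i$.

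Let $b(e)\in\{0,1,2\}$ be the number of vertices on $e$. Define
$$
w(\Gamma)=\prod_i|\mathrm{Aut}\,\mu^i|\,|\mathrm{Aut}\,\nu^i|\,G^\circ(k_i)_{\mu^i\nu^i}\cdot\prod_e\omega(e)^{b(e)-1},
\qquad
G_{\rm trop}(\mathbf k)_{\mu\nu}=\sum_\Gamma\frac{w(\Gamma)}{|\mathrm{Aut}\,\Gamma|}.
$$
Restricting to connected $\Gamma$ defines $G^\circ_{\rm trop}$.

This is [CJMR, Definition 3.1.1], with one necessary convention added: a line of weight $a$ with no vertex counts $1/a$, as the cover of degree $a$ branched only over $0,\infty$ does. No such line occurs in a connected cover with $n\ge1$.

**Theorem** ([CJMR, Theorem 3.1.2]). *For all $\mu,\nu,\mathbf k$,*
$$
G^\circ(\mathbf k)_{\mu\nu}=G^\circ_{\rm trop}(\mathbf k)_{\mu\nu}
\qquad\text{and}\qquad
G(\mathbf k)_{\mu\nu}=G_{\rm trop}(\mathbf k)_{\mu\nu}.
$$

### Previous proofs

The simplest proof I know is that of [CJMR]. It degenerates $\mathbb P^1$ to a chain and applies J. Li's degeneration formula [Li]. The rest is bookkeeping, so the difficulty lies in that formula. Its streamlined proofs [AF, Ch] still have to:

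1. define invariants of singular targets and prove deformation invariance;
2. decompose the virtual class of the special fibre, with multiplicities;
3. glue maps along a node of the target and find the degree of the gluing;
4. compare obstruction theories across the gluing.

One can instead start from the operator formula of Okounkov and Pandharipande [OP], but its proof also uses degeneration. The later derivation in [UW] uses the relative/orbifold correspondence, which is again proved by degeneration [TY]. In genus zero there is a proof by tropical intersection theory [CMR].

### What is new

The proof below needs none of steps 1–4. Regard $G(\mathbf k)$ as a square matrix indexed by the partitions of $d$. Let $Z$ be the diagonal matrix with entries $\mathfrak z(\eta)=|\mathrm{Aut}\,\eta|\prod_j\eta_j$. The content of the theorem is the identity
$$
G(\mathbf a,\mathbf b)=G(\mathbf a)\,Z\,G(\mathbf b) \tag{1}
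$$
for the concatenation of two lists. This is the case of the degeneration formula that [CJMR] quotes, and here we prove it directly.

We show that an equivariant lift of the left side has the form $L(\mathbf a)ZR(\mathbf b)$ for *some* square matrices $L$ and $R$. Linear algebra then gives (1). The only geometric gluing is along the Zariski open set $\mathbb C^*$. We never compute $L$, $R$, a torus weight or a Hodge integral, and we need no moduli space of rubber maps.

The product shape of localization on $(\mathbb P^1,0,\infty)$ is familiar from [GV], from capped localization [MOOP], and from [O, §7.1], and I owe that idea to them. I do not quote the relative localization formula of [GV], since it includes a splitting of the virtual class at a node of the target. The new points are the direct cut-and-paste proof of the factorization and its use in place of degeneration.

The method needs the torus action, so it does not address the separate statements for other targets in [CJMR, §3.2].

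## 2. What we use

Items (A) and (B) set up the invariants, and the proof by degeneration needs them too. Items (C) and (D) are general facts about virtual classes, unrelated to curves.

**(A) The moduli space.** We use the definition of Abramovich and Fantechi [AF, §§2–4 and Appendix C]. It gives the same invariants as Li's [AMW, Theorem 1.1]. A family over $S$ is a diagram
$$
(C,x_1,\dots,x_n)\xrightarrow{\ f\ }W\longrightarrow\mathbb P^1\times S .
$$
A fibre of $W$ is $\mathbb P^1$ with chains of rational curves, possibly empty, attached at $0$ and $\infty$. The second arrow contracts the chains.

As usual, the two points are expanded independently. Thus $W$ is glued along $\mathbb C^*\times S$ from an expansion of $(\mathbb P^1\setminus\infty,0)$ and an expansion of $(\mathbb P^1\setminus0,\infty)$. These are classified by smooth Artin stacks $\mathcal T_0$ and $\mathcal T_\infty$, in which the unexpanded targets are open points.

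The nodes and the two relative points of $W$ are orbifold points, each of order the least common multiple of the contact orders there. The source $C$ is a twisted nodal curve and $f$ is representable. Over the nodes and relative points of $W$, the map $f$ is étale and there is no marking $x_i$. Stability means that there are no infinitesimal automorphisms over $\mathbb P^1$.

The stack $M_{g,n}(\mu,\nu)$ is proper and Deligne–Mumford. Its perfect obstruction theory over $\mathcal T_0\times\mathcal T_\infty$ is constructed functorially from the complex
$$
K=\big[f^*\Omega_{W/S}\to\Omega_{C/S}(\textstyle\sum x_i)\big]
$$
in degrees $-1,0$. With $\pi:C\to S$ the projection, the associated absolute obstruction theory has tangent class
$$
T^{\rm vir}=T_{\mathcal T_0}+T_{\mathcal T_\infty}-R\pi_*K^\vee \tag{2}
$$
in K-theory. All of this is equivariant for the torus $T$ that scales the coordinate $z$ of $\mathbb P^1$.

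**(B) Disconnected sources.** Invariants are multiplicative over the connected components of the source [AF, §4.7]. Explicitly, label the parts of $\mu$ and $\nu$, which multiplies an invariant by $|\mathrm{Aut}\,\mu||\mathrm{Aut}\,\nu|$, and denote the result by a hat. Then
$$
\widehat G(\mathbf k)_{\mu\nu}=\sum_{\Pi}\ \prod_{B\in\Pi}\widehat G^\circ(\mathbf k_B)_{\mu_B\nu_B}. \tag{3}
$$
Here $\Pi$ runs over the set partitions of the $\ell(\mu)+n+\ell(\nu)$ labels with $|\mu_B|=|\nu_B|$ for every block $B$. A component with no label has positive virtual dimension and contributes zero.

**(C) Virtual localization** [GP]. Let $T$ act on a proper Deligne–Mumford stack $M$ with an equivariant perfect obstruction theory, and let $F$ be the fixed substack. The fixed part of the obstruction theory is a perfect obstruction theory on $F$. If $N$ is the moving part of $T^{\rm vir}|_F$, then for every equivariant class $\alpha$,
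$$
\int_{[M]^{\rm vir}}\alpha=\int_{[F]^{\rm vir}}\frac{\alpha|_F}{e(N)}.
$$
The global embedding and resolution hypotheses of [GP] are unnecessary [CKL, AKLPR]. As usual, $T$ is replaced by a finite cover when needed.

**(D) Siebert's observation** [S]. On a proper Deligne–Mumford stack, two perfect obstruction theories with the same K-theory class have the same virtual class. The appendix gives the short proof in this generality.

## 3. Cutting a fixed map in half

Let $\mathbf a=(a_1,\dots,a_m)$ and $\mathbf b=(b_1,\dots,b_n)$. Lift the point class equivariantly to $[0]$ for the first list and to $[\infty]$ for the second:
$$
P(\mathbf a|\mathbf b)_{\mu\nu}=\sum_g\int_{[M_{g,m+n}(\mu,\nu)]^{\rm vir}}
\prod_{i=1}^m\psi_i^{a_i}\mathrm{ev}_i^*[0]\ \prod_{j=1}^n\psi_{m+j}^{b_j}\mathrm{ev}_{m+j}^*[\infty].
$$
Let $t$ be the equivariant parameter. The genus $g$ term is a rational multiple of $t^{\sum a_i+\sum b_j-r}$. By properness it vanishes when this exponent is negative. Also $g$ is bounded below, because at most $d+m+n$ connected components of the source have genus zero. Hence $P(\mathbf a|\mathbf b)$ is a matrix of polynomials, and
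$$
P(\mathbf a|\mathbf b)\big|_{t=0}=G(\mathbf a,\mathbf b). \tag{4}
$$

The contribution in (C) of a single fixed component of genus $g$ is a multiple of the same power of $t$. So sums of such contributions over all genera make sense in the field $\mathbb Q((t^{-1}))$.

**Proposition.** *There are square matrices $L(\mathbf a)$ and $R(\mathbf b)$ over $\mathbb Q((t^{-1}))$, each depending only on $d$ and the indicated list, such that*
$$
P(\mathbf a|\mathbf b)=L(\mathbf a)\,Z\,R(\mathbf b).
$$

*Proof.* **Step 1: fixed maps are étale over $\mathbb C^*$.** In equivariant étale charts, the fixed substack is cut out by the functions of nonzero weight. It is therefore the zero scheme of the vector field generating the action. So a family over $S$, reduced or not, is fixed exactly when $z\partial_z$ lifts to compatible vertical vector fields on $W$ and $C$ that preserve the marked and relative points. The lift is unique by stability.

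Let $v$ be the lift to $C$. Over $\mathbb C^*$, the function $v(f^*z)=f^*z$ is invertible. But on each fibre, $v$ vanishes at nodes and markings. Hence over $\mathbb C^*$ there are no nodes, markings or critical points. Since $C$ is flat and proper over $S$, the map $f$ is finite étale over $\mathbb C^*\times S$.

For a partition $\eta$ of $d$, let $U_\eta\to\mathbb C^*$ be the disjoint union of the covers $y\mapsto y^{\eta_j}$. Its automorphism group is the centralizer of a permutation of cycle type $\eta$, and has order $\mathfrak z(\eta)$.

If $S$ is connected and of finite type, a finite étale cover of $\mathbb C^*\times S$ is a finite set with commuting actions of $\pi_1(\mathbb C^*)=\mathbb Z$ and $\pi_1(S)$. So the cover has a well-defined cycle type $\eta$, and its isomorphisms with $U_\eta\times S$ form an $\mathrm{Aut}(U_\eta)$-torsor over $S$. Call such an isomorphism a *framing*.

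The integrand of $P(\mathbf a|\mathbf b)$ vanishes on a fixed component unless the first $m$ markings lie over $0$ and the last $n$ lie over $\infty$. Let
$$
F=F_{m|n}(\mu,\eta,\nu)
$$
be the part of the fixed locus, in all genera, where this holds and the cycle type is $\eta$. Adding a framing gives a finite étale cover $\widetilde F\to F$ of degree $\mathfrak z(\eta)$. A tilde will always denote this cover.

**Step 2: $\widetilde F$ is a product.** Let $u,u'$ be framed fixed families over $S$ of the same type $\eta$. Define $u\#u'$ by taking $u$ over $\mathbb P^1\setminus\infty$ and $u'$ over $\mathbb P^1\setminus0$. Glue their sources along the open set $U_\eta\times S$, and their targets along $\mathbb C^*\times S$.

The result is again a framed fixed family. Indeed, the conditions in (A) other than stability are local on $\mathbb P^1$. An infinitesimal automorphism vanishes over $\mathbb C^*$, so its two halves extend by zero to infinitesimal automorphisms of $u$ and $u'$, and therefore vanish. The two lifts of $z\partial_z$ agree on the étale part, so they glue. These lifts generate the torus actions on the families, so the gluing is equivariant.

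Let $\mathbf 1$ be the framed map given by the covers $y\mapsto y^{\eta_j}$ of the unexpanded target. Suppose the target of $u$ is unexpanded at $\infty$. Then its profile there is $\eta$. Over $\mathbb P^1\setminus0$, it is a finite étale cover of $[\mathbb A^1/(\mathbb Z/\rho)]\times S$, where $\rho=\mathrm{lcm}(\eta)$. The fundamental group of $\mathbb C^*\times S$ surjects onto that of this stack. So the framing extends uniquely to an isomorphism with $\mathbf 1$ over $\mathbb P^1\setminus0$, and $u\#\mathbf 1=u$. The same argument applies at $0$.

Let
$$
A\subset F_{m|0}(\mu,\eta,\eta),\qquad B\subset F_{0|n}(\eta,\eta,\nu)
$$
be the open substacks where the target is unexpanded at $\infty$ and at $0$, respectively. We obtain mutually inverse morphisms
$$
\widetilde F\cong\widetilde A\times\widetilde B,\qquad
u\mapsto(u\#\mathbf 1,\ \mathbf 1\#u),\qquad (u,u')\mapsto u\#u'. \tag{5}
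$$

The map $u\mapsto u\#\mathbf 1$ also makes $\widetilde A$ a retract of the separated stack $\widetilde F_{m|0}(\mu,\eta,\eta)$, so $\widetilde A$ is closed in it. Thus $A$ is a union of connected components of a fixed locus, and likewise $B$. Define $L(\mathbf a)_{\mu\eta}$ to be the localization contribution of $A$ to $P(\mathbf a|\varnothing)_{\mu\eta}$. Define $R(\mathbf b)_{\eta\nu}$ to be that of $B$ to $P(\varnothing|\mathbf b)_{\eta\nu}$.

**Step 3: the contribution is a product.** On a fixed family, $K$ is acyclic over $\mathbb C^*$ by Step 1. So $K=K_0\oplus K_\infty$, with summands supported over $0$ and over $\infty$, and (2) becomes
$$
T^{\rm vir}=\big(T_{\mathcal T_0}-R\pi_*K_0^\vee\big)+\big(T_{\mathcal T_\infty}-R\pi_*K_\infty^\vee\big).
$$
The first bracket depends only on the family over $\mathbb P^1\setminus\infty$, and the second only on the family over $\mathbb P^1\setminus0$. Both vanish for $\mathbf 1$, which is étale and unmarked and has unexpanded target. Hence, in the equivariant K-theory of each component of $\widetilde F$,
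$$
T^{\rm vir}(u)=T^{\rm vir}(u\#\mathbf 1)+T^{\rm vir}(\mathbf 1\#u). \tag{6}
$$

The moving part of (6) shows that $e(N)$ is the product of the corresponding classes on $\widetilde A$ and $\widetilde B$. The fixed part shows that the obstruction theory of $\widetilde F$, pulled back from $F$, has the same K-theory class as the product obstruction theory on $\widetilde A\times\widetilde B$. By (D) and [BF, Proposition 5.7],
$$
[\widetilde F]^{\rm vir}=[\widetilde A]^{\rm vir}\times[\widetilde B]^{\rm vir}.
$$
Finally, the classes attached to the first $m$ markings are pulled back from $\widetilde A$, and the others from $\widetilde B$.

So the localization integral over $\widetilde F$ is the product of those over $\widetilde A$ and $\widetilde B$. All three framing covers have degree $\mathfrak z(\eta)$. The contribution of $F$ is therefore
$$
L(\mathbf a)_{\mu\eta}\ \mathfrak z(\eta)\ R(\mathbf b)_{\eta\nu}.
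$$
Summing over $\eta$ and applying (C) proves the proposition. $\square$

## 4. Proof of the theorem

Splitting a graph into connected components shows that the tropical counts also satisfy (3). By induction on the number of labels, (3) determines the connected numbers from the disconnected ones. So it suffices to prove $G=G_{\rm trop}$. We show that the two sides agree for $n\le1$ and that both satisfy (1).

**At most one insertion.** For $n=1$, the only possible connected tropical cover is a star. It has $|\mathrm{Aut}\,\mu||\mathrm{Aut}\,\nu|$ automorphisms, so $G^\circ(k)=G^\circ_{\rm trop}(k)$ by definition.

For $n=0$, a connected invariant vanishes unless $r=0$, which forces $g=0$ and $\mu=\nu=(d)$. The only stable map is then $y\mapsto y^d$. It is rigid and unobstructed and has $d$ automorphisms. It contributes $1/d$, as does the tropical line of weight $d$.

Applying (3) on both sides gives
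$$
G(\varnothing)=G_{\rm trop}(\varnothing)=Z^{-1},\qquad G(k)=G_{\rm trop}(k). \tag{7}
$$

**The classical invariants satisfy (1).** By (4) and (7), the matrix
$$
Q=P(\varnothing|\varnothing)=L(\varnothing)\,Z\,R(\varnothing)
$$
equals $Z^{-1}$ at $t=0$. So $\det Q\neq0$, and the square matrices $L(\varnothing)$ and $R(\varnothing)$ are invertible. The Proposition now gives
$$
\begin{aligned}
P(\mathbf a|\varnothing)\,Q^{-1}\,P(\varnothing|\mathbf b)
&=L(\mathbf a)ZR(\varnothing)\cdot R(\varnothing)^{-1}Z^{-1}L(\varnothing)^{-1}\cdot L(\varnothing)ZR(\mathbf b)\\
&=L(\mathbf a)ZR(\mathbf b)\\
&=P(\mathbf a|\mathbf b).
\end{aligned}
$$
The first and last expressions are matrices of rational functions of $t$, regular at $0$. Setting $t=0$ gives (1).

**The tropical counts satisfy (1).** Cut a cover $\Gamma$ of type $(\mu,(\mathbf a,\mathbf b),\nu)$ over a point between the two groups of vertices, and extend the cut edges to infinity. Let $\eta$ be the partition formed by their weights. We obtain covers $\Gamma'$ and $\Gamma''$ of types $(\mu,\mathbf a,\eta)$ and $(\eta,\mathbf b,\nu)$. If $e$ is cut into $e'$ and $e''$, then $b(e)=b(e')+b(e'')$. Hence
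$$
w(\Gamma)=w(\Gamma')\,w(\Gamma'')\prod_j\eta_j .
$$

Conversely, there are $|\mathrm{Aut}\,\eta|$ weight-preserving matchings of the right ends of $\Gamma'$ with the left ends of $\Gamma''$. The group $\mathrm{Aut}\,\Gamma'\times\mathrm{Aut}\,\Gamma''$ acts on these matchings. Its orbits are the covers $\Gamma$ that cut to $(\Gamma',\Gamma'')$, and its stabilizers are their automorphism groups. By the orbit–stabilizer formula,
$$
\sum_{\Gamma\mapsto(\Gamma',\Gamma'')}\frac{w(\Gamma)}{|\mathrm{Aut}\,\Gamma|}
=\frac{w(\Gamma')}{|\mathrm{Aut}\,\Gamma'|}\ \mathfrak z(\eta)\ \frac{w(\Gamma'')}{|\mathrm{Aut}\,\Gamma''|}.
$$
Summing over $\eta,\Gamma',\Gamma''$ gives (1) for $G_{\rm trop}$.

Together with (7), this yields, for every $n\ge1$,
$$
G(\mathbf k)=G(k_1)\,Z\,G(k_2)\,Z\cdots Z\,G(k_n)=G_{\rm trop}(\mathbf k).\qquad\blacksquare
$$

## Appendix: proof of (D)

This is Siebert's argument. Let $\mathfrak C$ be the intrinsic normal cone of the stack, and let $\delta$ be the common virtual dimension.

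Suppose first that the duals of the two obstruction theories are complexes of vector bundles $[E_0\to E_1]$ and $[E_0'\to E_1']$. By [BF], there are cones $D\subset E_1$ and $D'\subset E_1'$ with $[D/E_0]=\mathfrak C=[D'/E_0']$. The two virtual classes are
$$
\{c(E_1)\cap s(D)\}_\delta\qquad\text{and}\qquad\{c(E_1')\cap s(D')\}_\delta .
$$
The fibre product $D''=D\times_{\mathfrak C}D'$ fits into exact sequences of cones
$$
0\to E_0'\to D''\to D\to0,\qquad 0\to E_0\to D''\to D'\to0 .
$$
By [F, Example 4.1.6], the two classes are therefore
$$
\{c(E_1\oplus E_0')\cap s(D'')\}_\delta\qquad\text{and}\qquad\{c(E_1'\oplus E_0)\cap s(D'')\}_\delta .
$$
They agree because $E_1+E_0'=E_1'+E_0$ in K-theory.

This argument applies to any pure-dimensional cone stack embedded in both vector bundle stacks. In general, treat each irreducible component of $\mathfrak C$ separately. By Chow's lemma, there is a projective variety $V$ with a generically finite surjection onto the support of that component. Both complexes have global resolutions on $V$, so the argument applies to the strict transform of the component over $V$. Push forward and divide by the degree, using that Gysin maps commute with projective pushforward. Summing over the components with their multiplicities proves (D). $\square$
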